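# A short proof of global existence for $g^{\alpha\beta}(u)\partial_\alpha\partial_\beta u=0$ in two space dimensions under Yu's sign condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Yu recently proved small-data global existence for quasilinear wave equations in $\mathbb R^{1+2}$ whose cubic part satisfies a sign condition but may violate the null condition. We give a much shorter proof, with the same energy and decay bounds. The main device is a weight defined by one transport equation. The monotonicity required of this weight holds because a one-dimensional flow preserves order, so no second derivative of an optical function has to be estimated. The same weight works in $L^2$ and in $L^\infty$, and a single induction gives all higher-order bounds.

## 1. Introduction

Consider the Cauchy problem in $\mathbb R^{1+2}$
$$
g^{\alpha\beta}(u)\,\partial_\alpha\partial_\beta u=0,\qquad (u,u_t)|_{t=0}=(\varepsilon u_0,\varepsilon u_1). \tag{1.1}
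$$
The coefficients are smooth and symmetric, with
$$
g^{\alpha\beta}(u)=m^{\alpha\beta}+g_0^{\alpha\beta}u^2+O(|u|^3),\qquad m=\operatorname{diag}(-1,1,1).
$$
Write $x=r\omega$ with $\omega\in\mathbb S^1$, and put
$$
\hat\omega=(-1,\omega),\qquad G(\omega)=g_0^{\alpha\beta}\hat\omega_\alpha\hat\omega_\beta .
$$
Let $Z$ denote any of the seven vector fields
$$
\partial_\alpha,\qquad S=t\partial_t+r\partial_r,\qquad \Omega=x_1\partial_2-x_2\partial_1,\qquad \Omega_{0i}=t\partial_i+x_i\partial_t ,
$$
and let $Z^{\le N}$ denote any product of at most $N$ of them.

**Theorem** (Yu [9, Theorem 1.1]). *Assume $G\ge0$ on $\mathbb S^1$. Let $u_0,u_1\in C_c^\infty(\mathbb R^2)$ be supported in the unit disc, and let $N\ge 0$ be an integer. There are $\varepsilon_0,C>0$, depending only on $g,u_0,u_1,N$, such that for $0<\varepsilon<\varepsilon_0$ the problem (1.1) has a smooth solution for all $t\ge0$, and*
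$$
\|Z^{\le N}\partial u(t)\|_{L^2}\le C\varepsilon\langle t\rangle^{C\varepsilon^2},\qquad
\|Z^{\le N}u(t)\|_{L^\infty}\le C\varepsilon\langle t\rangle^{-\frac12+C\varepsilon^2}.
$$

Here $\langle t\rangle=(1+t^2)^{1/2}$. Yu states the theorem for $N\ge13$, with $N-4$ in the second bound. Since $N$ is arbitrary, the two statements are equivalent. Negative times follow from the symmetry $(t,x)\mapsto(-t,-x)$. We do not treat the separate theorem of [9] on asymptotic behavior.

### Previous work

Under the cubic null condition $G\equiv0$, global existence was known earlier; see Katayama [5] and Zha [10]. For arbitrary $G$, the solution exists up to time $e^{c/\varepsilon^2}$ [10]. The theorem above is due to Yu, and to my knowledge his is the only previous proof. It adapts Lindblad's proof [7] for the quadratic problem in three dimensions, which builds on [6] and on Alinhac's weighted energy method [1, 2].

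The difficulty is the following. Commuting a product $Z^I$ with the equation produces the term $u\,\partial^2u\,Z^Iu$. The bound for $\partial^2u$ contains the density $\mu$ of the outgoing characteristics, which is only controlled by $t^{C\varepsilon^2}$. This is too large for Gronwall's inequality. One therefore needs a weight $w$ that admits both an energy estimate and a Hardy inequality absorbing $\mu$.

Yu constructs an approximate optical function near the light cone, glues it to $r-t$, and builds the weight from the glued function and its radial derivative. His energy estimate then requires a bound for the eikonal error, a refined one-sided bound for a second derivative of the optical function, and cancellations among its other second derivatives. Each of these must be carried through the gluing. Higher-order pointwise bounds and energy bounds are proved by separate double inductions.

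### What is new

1. **A monotone weight.** Let $D=\partial_t+(1+a)\partial_r$ be the derivative along the characteristics, so that $D\log\mu=-a_r$. The energy estimate needs $w$ to be nondecreasing in $r$, and the Hardy inequality needs the same of $w\mu$. We solve $D\log w=B$ with an explicit $B$ satisfying $B_r\ge|a_{rr}|$. Both properties follow at once, because the flow of $D$ preserves order in $r$. This removes all the second-derivative estimates for the optical function.

2. **No gluing.** For $a$ we take only the nonnegative leading term $\frac12Gu^2$, cut off in $r/t$. The characteristics are then globally defined, and $t-r$ is exactly monotone along them. The sign condition enters only through this fact. Lemmas 2 and 3 below take the place of the thirteen lemmas of [9, Section 5].

3. **One induction for both norms.** With this weight, the Hardy inequality and the linear estimate have the same form in $L^2$ and in $L^\infty$. We count translations once and the other fields twice. One commutator inequality and one ordinary induction then replace [9, Sections 7 and 8.1].

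Several ideas are retained from earlier work. The passage from weak to sharp decay along characteristics, the bound of $\partial^2u$ by $\mu$, and the principle of estimating translations first are Lindblad's [6, 7]. Weights depending on characteristics, with their Hardy inequalities, come from [2, 7]. From Yu we take the aim of making $w\mu$ monotone and the use of Hörmander's estimate to close the bootstrap.

The only results used without proof are the standard local theory and the classical estimate (2.3) for the flat wave operator.

## 2. Notation and the bootstrap assumption

Dividing the equation by $-g^{00}$ changes $g_0$ by a multiple of $m$ and leaves $G$ unchanged. So we assume $g^{00}=-1$. Put
$$
h=g(u)-m,\qquad \Box=-\partial_t^2+\Delta,\qquad \Box_g=\Box+h^{\alpha\beta}\partial_\alpha\partial_\beta,\qquad \rho=t-r .
$$
The span of the fields $Z$ is invariant under time translation. We may therefore pose the data at $t=2$ and prove the bounds with $t$ in place of $\langle t\rangle$.

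By the local theory ([4, Theorem 6.4.11], [8, Chapter I]), there is a maximal smooth solution on an interval $[2,T^*)$. It vanishes for $\rho\le1$, and $T^*=\infty$ if $u,\partial u,\partial^2u$ stay uniformly small on $[2,T^*)$. Every derivative of $u$ at $t=2$ is $O(\varepsilon)$.

Below, $\phi$ always denotes a smooth function vanishing for $\rho\le1$. Pointwise estimates for such functions need only be checked where $1\le\rho\le t$.

**Degrees.** Give $\partial_\alpha$ degree $1$, and give $S,\Omega,\Omega_{0i}$ degree $2$. The degree $\deg I$ of a product $Z^I$ is the sum of the degrees of its factors. Set
$$
|\phi|_n=\sum_{\deg I\le n}|Z^I\phi| ,
$$
with $|\phi|_n=0$ for $n<0$. For arrays such as $\partial\phi$ or $h$, we also sum over components.

Each $[Z,\partial_\alpha]$ is a constant linear combination of translations. Also $\Box S=(S+2)\Box$, and the other fields commute with $\Box$. These facts and the identities
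$$
(t^2-r^2)\partial_t=tS-x_i\Omega_{0i},\qquad t(\partial_i+\omega_i\partial_t)=\Omega_{0i}+\omega_i\rho\,\partial_t
$$
give
$$
|\partial\phi|_n\approx\sum_{\deg I\le n}|\partial Z^I\phi|,\qquad
|\partial\phi|_n\lesssim|\phi|_{n+1},\qquad
|\partial\phi|_n\lesssim\rho^{-1}|\phi|_{n+2}, \tag{2.1}
$$
$$
\partial_\alpha\phi=-\hat\omega_\alpha\phi_t+O(t^{-1}|\phi|_2),\qquad
\partial_\alpha\partial_\beta\phi=\hat\omega_\alpha\hat\omega_\beta\phi_{tt}+O(t^{-1}\rho^{-1}|\phi|_4). \tag{2.2}
$$

We also use
$$
t^{1/2}|\phi(t,x)|\lesssim\sum_{k\le3}\|\partial^k\phi(2)\|_{L^\infty}
+\int_2^t\tau^{-1/2}\int_{\mathbb R^2}|\Box\phi|_2(\tau,y)\,dy\,d\tau . \tag{2.3}
$$
This combines the $t^{-1/2}$ decay of free waves with Hörmander's $L^1$–$L^\infty$ estimate [3]. In two dimensions that estimate requires at most one field $Z$ on $\Box\phi$.

**Bootstrap assumption.** We may assume $N\ge7$. Put $M=2N\ge14$ and $\eta=A\varepsilon$, where $A\ge1$ will be chosen in Section 7. Assume that for some $T<T^*$,
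$$
|u|_M\le\eta\,t^{-2/5}\qquad\text{for }2\le t\le T. \tag{2.4}
$$
All estimates below are on $[2,T]$. The constants $C$ and the implicit constants may change from line to line. They depend only on $g,u_0,u_1,N$, and never on $A,\varepsilon,T$. We take $\eta$ small in terms of these constants.

Since $h$ is $u^2$ times a smooth function of $u$,
$$
|h|_n\lesssim\sum_{i+j=n}|u|_i|u|_j\qquad(n\le3M). \tag{2.5}
$$
Indeed, each term of $Z^Ih$ is a bounded function times at least two factors $Z^Ju$. All factors except the two of highest degree have degree at most $n/3$, so they are bounded by (2.4).

## 3. Decay along characteristics

Fix a smooth cutoff $\chi=\chi(r/t)\in[0,1]$, equal to $0$ for $r\le t/2$ and to $1$ for $r\ge3t/4$. Define
$$
a=\tfrac12\chi\,G(\omega)u^2,\qquad D=\partial_t+(1+a)\partial_r,\qquad P\phi=\chi\,t^{1/2}\phi_t .
$$
Note that $P\phi=0$ at $t=2$, because there $\phi_t$ is supported in $r\le1=t/2$.

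To avoid a boundary at $r=0$, extend $a$ and $P\phi$ by zero to $r<0$. We solve transport equations in the region
$$
2\le t\le T,\qquad -\infty<r\le t-1,\qquad \omega\in\mathbb S^1 .
$$
We call the integral curves of $D$ *characteristics*. The sign condition gives
$$
D\rho=-a\le0. \tag{3.1}
$$
Thus, when a characteristic is followed backward, $\rho$ does not decrease, and the curve stays in the region until it reaches $t=2$.

**Lemma 1.** *Put $R\phi=t^{3/10}\rho^{-4/5}|\phi|_4$. Then*
$$
t^{1/2}|\partial\phi|\lesssim|P\phi|+R\phi,\qquad
\big|2DP\phi+t^{1/2}\Box_g\phi\big|\lesssim t^{-1}R\phi .
$$

*Proof.* Since $\rho\le t$, we have $t^{-1/2}|\phi|_4\le R\phi$.

Suppose $r\le3t/4$, so that $\rho\ge t/4$. By (2.1), $|\partial\phi|\lesssim t^{-1}|\phi|_4$ and $|\partial^2\phi|\lesssim t^{-2}|\phi|_4$. Both claims follow by estimating each term separately.

Suppose $r\ge3t/4$, so that $\chi=1$. The first claim follows from (2.2). For the second, put $L=\partial_t+\partial_r$. In polar coordinates,
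$$
2t^{-1/2}DP\phi+\Box_g\phi
=\Big[L^2\phi+\frac{L\phi}r+\frac{\Omega^2\phi}{r^2}-\frac{\rho\,\phi_t}{rt}\Big]
+\Big[h^{\alpha\beta}\partial_\alpha\partial_\beta\phi+Gu^2\phi_{tr}\Big].
$$
Since $L=(t+r)^{-1}(S+\omega_i\Omega_{0i})$ and $L\omega=0$, the first bracket is $O(t^{-2}|\phi|_4)$. In the second bracket, the leading terms $\pm Gu^2\phi_{tt}$ given by (2.2) cancel. What remains is
$$
O\big((u^2t^{-1}\rho^{-1}+|u|^3\rho^{-2})|\phi|_4\big).
$$
By (2.4), both brackets are $O(t^{-6/5}\rho^{-4/5}|\phi|_4)=O(t^{-3/2}R\phi)$. ∎

By (2.1) and (2.4), the remainders we need satisfy
$$
R(Z^Iu)\lesssim\eta\,t^{-1/10}\rho^{-4/5}\quad(\deg I\le M-4),\qquad
R(\partial_\gamma u)\lesssim\eta\,t^{-1/10}\rho^{-9/5}. \tag{3.2}
$$

Label each characteristic by its initial value of $\rho$. That is, define $q$ and $\mu$ by
$$
Dq=0,\qquad q=\rho\ \text{ at }t=2,\qquad \mu=-q_r .
$$
For every smooth $f$ we have $Df_r=(Df)_r-a_rf_r$. Hence
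$$
D\mu=-a_r\mu,\qquad D(f_r/\mu)=(Df)_r/\mu . \tag{3.3}
$$
Here $\mu>0$ by the first equation, because $\mu=1$ at $t=2$.

**Lemma 2.** *We have*
$$
|\partial u|\lesssim\eta\,t^{-1/2}\rho^{-4/5},\qquad
|u|\lesssim\eta\,t^{-1/2}\rho^{1/5},\qquad
|\partial h|+|a_r|\lesssim\eta^2/t, \tag{3.4}
$$
$$
t^{-C\eta^2}\le\mu\le t^{C\eta^2},\qquad \rho\le q\le t^{C\eta^2}\rho, \tag{3.5}
$$
$$
|u||\partial^2u|\lesssim\frac{\eta^2}t\,\mu q^{-8/5},\qquad
|a_{rr}|\lesssim\frac{\eta^2}t\big(\mu q^{-8/5}+\rho^{-8/5}\big). \tag{3.6}
$$

*Proof.* Lemma 1 and (3.2) give $|DPu|\lesssim\eta t^{-11/10}\rho^{-4/5}$. Integrating along a characteristic and using (3.1), we get $|Pu|\lesssim\eta\rho^{-4/5}$. Lemma 1 now gives the bound for $\partial u$, and integration in $r$ from $\rho=1$ gives the bound for $u$. Since $|\partial h|+|a_r|\lesssim|u||\partial u|+u^2/t$, this proves (3.4).

The bound for $\mu$ follows from $D\log\mu=-a_r$. We have $q\ge\rho$ by (3.1). The surface $\rho=1$ is a union of characteristics, so $q=1$ there. Hence $q=1+\int_r^{t-1}\mu\,dr'\le t^{C\eta^2}\rho$. This proves (3.5).

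Next let $\phi=\partial_\gamma u$. We claim that
$$
\Box_g\phi=-(\partial_\gamma h^{\alpha\beta})\partial_\alpha\partial_\beta u
=2a_r\chi\phi_t+O\big(t^{-1}\rho^{-2}|u|_4^3+\rho^{-3}|u|_4^4\big).
$$
For $r\le3t/4$, both $\Box_g\phi$ and $2a_r\chi\phi_t$ are bounded by the error term. For $r\ge3t/4$, we have $a_r=Guu_r$, and (2.2) shows that both equal $2\hat\omega_\gamma Guu_tu_{tt}$ up to that error. This proves the claim.

By (2.4), the error is $O(\eta t^{-8/5}\rho^{-2})$. So Lemma 1, (3.2), (3.3) and (3.5) give
$$
|D(\mu^{-1}P\phi)|=\mu^{-1}|DP\phi+a_rP\phi|
\lesssim\mu^{-1}\eta\,t^{-11/10}\rho^{-9/5}
\lesssim\eta\,t^{-11/10+C\eta^2}q^{-9/5}.
$$
Since $q$ is constant on characteristics, $|P\phi|\lesssim\eta\mu q^{-9/5}$. The remainder $R\phi$ satisfies the same bound, by (3.2) and (3.5). Thus
$$
|\partial^2u|\lesssim\eta\,t^{-1/2}\mu q^{-9/5}.
$$
Now (3.6) follows from (3.4), from $\rho\le q$, and from $|a_{rr}|\lesssim|u||\partial^2u|+|\partial u|^2+t^{-2}u^2$. ∎

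## 4. The weight

For a constant $K>0$, put
$$
B=\frac{K\eta^2}t\big(q^{-3/5}+\rho^{-3/5}\big),\qquad\text{so that}\qquad
B_r=\frac{3K\eta^2}{5t}\big(\mu q^{-8/5}+\rho^{-8/5}\big).
$$
By (3.6), we can fix $K$, independent of $A,\varepsilon,T$, such that
$$
B_r\ge|a_{rr}|. \tag{4.1}
$$
Define $\sigma$ and the weight $w$ by
$$
D\sigma=B,\qquad \sigma=0\ \text{ at }t=2,\qquad w=e^\sigma .
$$
Since $0\le B\lesssim\eta^2/t$, we have
$$
1\le w\le t^{C\eta^2}. \tag{4.2}
$$
A backward characteristic starting in $r\le t/2$ stays in that region, where $a=0$. So $q=\rho$ there, and $\sigma$ does not depend on $\omega$ there. In particular, $w$ is a Lipschitz function of $(t,x)$ on $|x|\le t-1$, smooth away from $x=0$.

**Lemma 3.** *We have*
$$
(w\mu)_r\ge0,\qquad 0\le\sigma_r\lesssim\eta^2t^{1/5}\rho^{-1},\qquad |\Omega\sigma|\le t^{1/5}\sigma_r .
$$

*Proof.* The functions $\sigma$ and $\sigma+\log\mu$ vanish at $t=2$. Their $D$-derivatives are $B$ and $B-a_r$, and both are nondecreasing in $r$ by (4.1). By the second identity in (3.3), $\sigma$ and $\sigma+\log\mu$ are therefore nondecreasing in $r$.

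That identity and (3.5) also give $D(\sigma_r/\mu)\lesssim\eta^2t^{-1+C\eta^2}\rho^{-1}$. Integrating and using (3.1), we obtain
$$
\sigma_r\lesssim\eta^2t^{C\eta^2}(\log t)\,\rho^{-1}\lesssim\eta^2t^{1/5}\rho^{-1}.
$$

For the last claim, let $V_\pm=t^{1/5}\partial_r\pm\Omega$. For every smooth $f$,
$$
DV_\pm f=V_\pm Df+\big(\tfrac15t^{-4/5}-t^{1/5}a_r\mp\Omega a\big)f_r .
$$
The coefficient in parentheses is positive, since $|a_r|\lesssim\eta^2/t$ and, by (2.4), $|\Omega a|\lesssim\eta^2t^{-4/5}$. So if $f_r\ge0$ and $V_\pm Df\ge0$ everywhere, and $\Omega f=0$ at $t=2$, then $V_\pm f\ge0$ everywhere.

Taking $f=-q$ gives $V_\pm q\le0$. Since also $V_\pm\rho\le0$, we get $V_\pm B\ge0$. Taking $f=\sigma$ now gives $V_\pm\sigma\ge0$, as claimed. ∎

## 5. Linear estimates

At each time $t$ we use two norms, taken over the disc $|x|\le t-1$:
$$
\|\psi\|_{(2)}=\Big(\int|\psi|^2w\,dx\Big)^{1/2},\qquad
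\|\psi\|_{(\infty)}=\sup_x\,t^{1/2}q^{4/5}w|\psi| .
$$

**Lemma 4** (Hardy inequality). *For $p=2$ and $p=\infty$,*
$$
\|\mu q^{-1}\phi\|_{(p)}\le5\|\phi_r\|_{(p)} .
$$

*Proof.* Fix $t$ and $\omega$. The function $rw\mu$ is nondecreasing for $r\ge0$ and vanishes at $r=0$. Since $\partial_rq^{-1}=\mu q^{-2}$, integration by parts gives
$$
\int_0^{t-1}\frac{\mu^2\phi^2}{q^2}\,wr\,dr
=-\int_0^{t-1}\frac{\partial_r(rw\mu\,\phi^2)}q\,dr
\le2\int_0^{t-1}\frac{\mu|\phi|}q\,|\phi_r|\,wr\,dr .
$$
Integrating in $\omega$ and applying Cauchy–Schwarz proves the case $p=2$.

For $p=\infty$, the monotonicity of $w\mu$ gives
$$
t^{1/2}w\mu|\phi|\le\int_r^{t-1}t^{1/2}w\mu|\phi_r|\,dr'
\le\|\phi_r\|_{(\infty)}\int_r^{t-1}\mu q^{-4/5}\,dr'
\le5q^{1/5}\|\phi_r\|_{(\infty)} .
$$
Divide by $q^{1/5}$. ∎

Put $n_\infty=M-4$ and $n_2=M+4$.

**Lemma 5.** *Let $p\in\{2,\infty\}$ and $\phi=Z^Iu$ with $\deg I\le n_p$. Then*
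$$
\|\partial\phi(t)\|_{(p)}\lesssim\eta+\int_2^t\Big(\frac{\eta^2}\tau\|\partial\phi(\tau)\|_{(p)}+\|\Box_g\phi(\tau)\|_{(p)}\Big)d\tau .
$$

*Proof for $p=\infty$.* By (3.2), (3.5) and (4.2),
$$
q^{4/5}w\,R\phi\lesssim\eta\,t^{-1/20}.
$$
Let $Y=q^{4/5}w\,P\phi$. Then $Y=0$ at $t=2$, and $DY=BY+q^{4/5}w\,DP\phi$. The two inequalities of Lemma 1 give
$$
\|\partial\phi\|_{(\infty)}\lesssim\sup_x|Y|+\eta,\qquad
|DY|\lesssim\frac{\eta^2}t\|\partial\phi\|_{(\infty)}+\|\Box_g\phi\|_{(\infty)}+\eta\,t^{-21/20}.
$$
Integrating the second along characteristics proves the claim.

*Proof for $p=2$.* Take the usual energy density and flux,
$$
e=\tfrac12\big(\phi_t^2+g^{ij}\phi_i\phi_j\big)\approx|\partial\phi|^2,\qquad
F^i=-g^{ij}\phi_j\phi_t-g^{0i}\phi_t^2 .
$$
They satisfy $\partial_te+\partial_iF^i=-\phi_t\Box_g\phi+O(|\partial h|\,e)$. Put $E=\int ew\,dx$. By (3.4),
$$
E'\le\frac{C\eta^2}tE+CE^{1/2}\|\Box_g\phi\|_{(2)}+\int(\sigma_te+F\cdot\nabla\sigma)\,w\,dx .
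$$
Since $E(2)^{1/2}\lesssim\varepsilon\le\eta$, it suffices to prove
$$
\sigma_te+F\cdot\nabla\sigma\le C\eta^2t^{-1}e. \tag{5.1}
$$

Let $\omega^\perp=(-\omega_2,\omega_1)$. Recall that $\Omega\sigma=0$ for $r\le t/2$. By Lemma 3 we can therefore write
$$
\nabla\sigma=\sigma_r\,\xi,\qquad \xi=\omega+s\omega^\perp,\qquad |s|\le2t^{-4/5}.
$$
Put $b=h^{0i}\xi_i$, $c=(g^{ij}\xi_i\xi_j)^{1/2}$ and $y=(g^{ij}\phi_i\phi_j)^{1/2}$. By Cauchy–Schwarz,
$$
F\cdot\xi\le-b\phi_t^2+c|\phi_t|y\le\lambda e,\qquad \lambda=-b+\sqrt{b^2+c^2},
$$
because $\lambda$ is the larger eigenvalue of $\left(\begin{smallmatrix}-2b&c\\c&0\end{smallmatrix}\right)$.

We have $c^2=1+s^2+h^{ij}\xi_i\xi_j$ and $h^{00}=0$. Using $\sqrt{1+z}\le1+z/2$ and then (2.4), we find
$$
\lambda\le1+\tfrac12h^{\alpha\beta}\hat\omega_\alpha\hat\omega_\beta+C(s^2+u^4)
\le1+\tfrac12Gu^2+Ct^{-6/5}
\le1+a+C\rho\,t^{-6/5}.
$$
The last step uses $(1-\chi)u^2\lesssim(\rho/t)\,t^{-4/5}$. Since $\sigma_r\ge0$, it follows that
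$$
\sigma_te+F\cdot\nabla\sigma\le(\sigma_t+\lambda\sigma_r)\,e\le\big(B+C\rho\,t^{-6/5}\sigma_r\big)e .
$$
The upper bound for $\sigma_r$ in Lemma 3 now gives (5.1). ∎

## 6. The induction

Put $U_n=|\partial u|_n+\rho^{-1}|u|_n$, so that $U_{-1}=0$.

**Proposition 6.** *For $p\in\{2,\infty\}$ and $n\le n_p$,*
$$
\|U_n(t)\|_{(p)}\lesssim\eta\,t^{C\eta^2}.
$$

*Proof.* We induct on $n$, for both values of $p$ together. The case $n=-1$ is trivial. Let $0\le n\le M+4$, and put $\ell=\min(n-1,M-4)$. Since $w\ge1$ and $q\ge\rho$, the induction hypothesis for $p=\infty$ gives
$$
U_\ell\lesssim\eta\,t^{-1/2+C\eta^2}\rho^{-4/5}. \tag{6.1}
$$

*Step 1: the commutator.* We show that for $\deg I\le n$,
$$
|\Box_gZ^Iu|\lesssim\frac{\eta^2}t\Big(|\partial u|_n+\frac\mu q\,|u|_n+t^{C\eta^2}U_{n-1}\Big). \tag{6.2}
$$

Only fields of degree $2$ fail to commute with $\partial$ or with $\Box$. Since $\Box u=-h^{\alpha\beta}\partial_\alpha\partial_\beta u$, it follows that
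$$
\Box_gZ^Iu=h^{\alpha\beta}Z^I\partial_\alpha\partial_\beta u-Z^I(h^{\alpha\beta}\partial_\alpha\partial_\beta u)
+O\Big(\sum_{j+k=n-2}|h|_j|\partial^2u|_k\Big).
$$
Expand by Leibniz's rule. The term in which no field falls on $h$ cancels. In every other term, $h$ receives either one translation or fields of total degree at least $2$. So by (2.1) and (2.5),
$$
|\Box_gZ^Iu|\lesssim|\partial h|\,|\partial u|_n
+\sum_{\substack{i+j+k=n\\ i\le j,\ k\le n-2}}|u|_i\,|u|_j\,|\partial^2u|_k .
$$
The first term is bounded by the right side of (6.2), by (3.4). There are three cases in the sum.

(a) *$j=n$.* The term is $|u||\partial^2u|\,|u|_n$. By (3.6) it is $\lesssim\eta^2t^{-1}\mu q^{-1}|u|_n$.

(b) *$j<n$ and $k=n-2$.* Then $i+j=2$, so $i,j\le\ell$. By (6.1),
$$
|u|_i|u|_j\lesssim\eta^2t^{-1+C\eta^2}\rho^{2/5}.
$$
By (2.1), $|\partial^2u|_{n-2}$ is bounded by a constant times each of $|\partial u|_{n-1}$ and $\rho^{-1}|\partial u|_n$, and hence by a constant times their geometric mean. The term is therefore
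$$
\lesssim\frac{\eta^2}t\,t^{C\eta^2}\big(|\partial u|_{n-1}|\partial u|_n\big)^{1/2}
\le\frac{\eta^2}t\big(|\partial u|_n+t^{2C\eta^2}U_{n-1}\big).
$$

(c) *$j<n$ and $k\le n-3$.* For any $i,j,k$, (2.1) gives
$$
|u|_i\,|u|_j\,|\partial^2u|_k\lesssim\rho\,U_iU_jU_{k+2}. \tag{6.3}
$$
In this case the indices $i,j,k+2$ are at most $n-1$ and have sum $n+2$. The two smallest are at most $(n+2)/2\le M/2+3\le M-4$, so they are at most $\ell$. By (6.1), the term is $\lesssim\rho\,U_\ell^2U_{n-1}\lesssim\eta^2t^{-1+C\eta^2}U_{n-1}$.

This proves (6.2).

*Step 2: Gronwall's inequality.* Fix $p$ with $n\le n_p$, and put
$$
X(t)=\sum_{\deg I\le n}\|\partial Z^Iu(t)\|_{(p)} .
$$
Take the norm of (6.2). Use Lemma 4 for the second term and the induction hypothesis for the third. This gives
$$
\|\Box_gZ^Iu\|_{(p)}\lesssim\eta^2t^{-1}X+\eta^3t^{-1+C\eta^2}.
$$
For $C\ge1$ we have $\eta^2\int_2^t\tau^{-1+C\eta^2}d\tau\le t^{C\eta^2}$. So Lemma 5 yields
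$$
X(t)\lesssim\eta\,t^{C\eta^2}+\int_2^t\frac{\eta^2}\tau X(\tau)\,d\tau ,
$$
and Gronwall's inequality gives $X\lesssim\eta t^{C\eta^2}$, with a larger $C$.

Finally, $\rho^{-1}\le t^{C\eta^2}\mu/q$ by (3.5). Lemma 4 then gives $\|U_n\|_{(p)}\lesssim t^{C\eta^2}X$, which completes the induction. ∎

## 7. Proof of the theorem

Proposition 6 implies the unweighted bounds
$$
U_{M-4}\lesssim\eta\,t^{-1/2+C\eta^2}\rho^{-4/5},\qquad
\|U_{M+4}\|_{L^2}\lesssim\eta\,t^{C\eta^2}. \tag{7.1}
$$
Let $\deg I\le M$. By the equation, (2.5) and (6.3),
$$
|\Box Z^Iu|_2\lesssim|h^{\alpha\beta}\partial_\alpha\partial_\beta u|_{M+2}
\lesssim\sum_{i+j+k=M+2}\rho\,U_iU_jU_{k+2}
\lesssim\rho\,U_{M-4}^2\,U_{M+4}.
$$
Here we used that the two smallest of $i,j,k+2$ are at most $M/2+2\le M-4$. Since $\int_{|x|\le t-1}\rho^{-6/5}dx\lesssim t$, Cauchy–Schwarz and (7.1) give
$$
\int_{\mathbb R^2}|\Box Z^Iu|_2\,dx\lesssim\eta^3t^{-1/2+C\eta^2}.
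$$
Applying (2.3) to each $Z^Iu$, we obtain
$$
t^{1/2}|u|_M\lesssim\varepsilon+\eta^3t^{C\eta^2}\log t . \tag{7.2}
$$

For small $\eta$ we have $t^{C\eta^2}\log t\lesssim t^{1/10}$. Hence
$$
|u|_M\le C_0(\varepsilon+\eta^3)\,t^{-2/5},
$$
with $C_0$ independent of $A,\varepsilon,T$.

Choose $A\ge4C_0$ so large that (2.4) holds strictly at $t=2$. Then choose $\varepsilon_0$ so small that, for $\varepsilon<\varepsilon_0$, the number $\eta=A\varepsilon$ meets all the smallness requirements above and satisfies $C_0\eta^2\le1/4$. With these choices, (2.4) implies the same bound with $\eta/2$ in place of $\eta$. By continuity, (2.4) holds on all of $[2,T^*)$, and therefore $T^*=\infty$.

The estimates (7.1) and (7.2) now hold for all $t\ge2$. A product of at most $N$ fields has degree at most $M$, and $\eta=A\varepsilon$ with $A$ fixed. So (7.1) gives the $L^2$ bound of the theorem. Since $\eta^2\log t\le t^{\eta^2}$, (7.2) gives the $L^\infty$ bound. ∎
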